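\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Exponential Growth of Random Determinants}
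\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two general theorems of Ben Arous, Bourgade and McKenna on the exponential order of $\E|\det H_N|$ for real symmetric random matrices, under their original hypotheses. The lower bound turns out to need neither independence nor concentration: it follows from Jensen's inequality and a linear extrapolation between two truncations of the logarithm. The upper bound needs only that one truncated log-determinant be nearly constant outside a very rare event.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview.}
Let $H_N$ be an $N\times N$ real symmetric random matrix whose spectrum is described on average by a probability measure $\mu_N$. It is natural to expect that
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\left(\frac1N\log\E|\det H_N|-\int_\R\log|x|\,\mu_N(\rd x)\right)=0 .
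\end{equation}
Ben Arous, Bourgade and McKenna \cite{BBM22} established \eqref{eq:main} under two sets of hypotheses, neither involving orthogonal invariance. They applied their results to Wigner, sparse, band and correlated Gaussian matrices, among others. The purpose of this paper is to give a simpler proof of both of their theorems, restated below as Theorems \ref{thm:convex} and \ref{thm:conc}.

In \cite{BBM22}, both inequalities in \eqref{eq:main} are derived from concentration of the spectral measure, and the argument runs through five tuned parameters, four events and six lemmas. We separate the two inequalities, and this removes most of that structure.
\begin{enumerate}
\item[(1)] \emph{The lower bound needs no concentration.} The truncated logarithm $\max(\log|x|,s)$ is convex in the level $s$. Extrapolating linearly from two moderate levels therefore gives a lower bound for $\log|x|$ that remains valid down to extremely small $|x|$. By Jensen's inequality, only the mean of the resulting linear statistic matters. One argument covers both theorems, and uses no information on how $H_N$ is built.
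\item[(2)] \emph{The upper bound needs one statistic to be nearly constant.} Since that statistic is bounded, the constant has to be its mean. We never have to locate the medians produced by Talagrand's inequality, or to study the mean spectral measure of the truncated matrix.
\end{enumerate}
All cutoffs are explicit functions of one scale $\eta$, and one estimate on the mean (Lemma \ref{lem:mean}) serves every part of the proof.

The rest of this section discusses earlier work and states the results. Section \ref{sec:proofs} contains the proofs. The only non-elementary tool is Talagrand's inequality, which \cite{BBM22} also uses. We reproduce its short classical proof in Appendix \ref{app}, so that nothing needs to be taken from the literature.

\subsection{History.}
Interest in \eqref{eq:main} comes largely from the Kac--Rice formula, which expresses the mean number of critical points of a random function through expected absolute determinants. For shifts of the Gaussian Orthogonal Ensemble, see Fyodorov \cite{Fyo04} and Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC13}.

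Guionnet and Zeitouni \cite{GZ00} deduced concentration of linear spectral statistics from Talagrand's inequality and from logarithmic Sobolev inequalities. Friedland, Rider and Zeitouni \cite{FRZ04} applied such bounds to determinants by truncating the logarithm near zero. Costello and Vu \cite{CV09} treated bounded independent entries by writing the truncated logarithm as a difference of two convex functions. We use all three ideas.

The closest work is \cite{BBM22} itself. Our upper bound is a condensed form of the one given there. In particular, we take from it the cap on the logarithm at a stretched-exponential height, and the use of the Kolmogorov--Smirnov distance and of H\"older's inequality to handle the truncation of the inputs. Our lower bound is different. Bounding an annealed quantity by Jensen's inequality is standard, and the difference of two truncations plays the role of a bump function in \cite{BBM22}. What we have not seen elsewhere is that these suffice without any concentration (Proposition \ref{prop:lower}). Chen, Lu and Sen \cite[Theorem D.1]{CLS26} recently gave a variant of Theorem \ref{thm:conc}, with a proof that closely follows \cite{BBM22}.

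\subsection*{Notations.}
The space $\mathscr S_N$ of real symmetric $N\times N$ matrices carries the norm $\|A\|=(\sum_{i\leq j}A_{ij}^2)^{1/2}$, and $\R^M$ carries the Euclidean norm. The empirical spectral measure of $A\in\mathscr S_N$ is $\hat\mu_A$, and $\lambda_1,\dots,\lambda_N$ are the eigenvalues of $H_N$. For probability measures on $\R$, the distances $d_{\rm BL}(\mu,\nu)$ and ${\rm W}_1(\mu,\nu)$ are the suprema of $|\int f\,\rd(\mu-\nu)|$ over $\|f\|_\Lip+\|f\|_\infty\leq1$ and over $\|f\|_\Lip\leq 1$, respectively. The distance $d_{\rm KS}(\mu,\nu)$ is the uniform distance between distribution functions. Constants in $\OO(\cdot)$ do not depend on $N$.

\subsection{Convexity-preserving functionals.}
Fix $\kappa>0$, and let $X=(X_1,\dots,X_M)$ with $M=M_N$ arbitrary. The following hypotheses and their names are those of \cite{BBM22}.
\begin{enumerate}
\item[(I)] The coordinates of $X$ are independent real random variables.
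\item[(M)] We have $H_N=\Phi(X)$ for a deterministic Lipschitz map $\Phi:\R^M\to\mathscr S_N$ under which preimages of convex sets are convex.
\item[(E)] There are probability measures $\mu_N$ with $d_{\rm BL}(\E\hat\mu_{H_N},\mu_N)\leq N^{-\kappa}$. They are all supported in one interval $[-R,R]$, and on $(-\kappa,\kappa)$ they have densities bounded by $\kappa^{-1}|x|^{-1+\kappa}$.
\item[(C)] For each $\epsilon>0$, as $N\to\infty$,
\begin{gather}
\frac1N\log\E\prod_{i=1}^N\left(1+|\lambda_i|\one_{|\lambda_i|>e^{N^\epsilon}}\right)\to0,\label{eq:large}\\
\P\left(\min_i|\lambda_i|>e^{-N^\epsilon}\right)\to1.\label{eq:gap}
\end{gather}
Moreover, for some $\delta>0$,
\begin{equation}\label{eq:moment}
\limsup_{N\to\infty}\frac{1}{N\log N}\log\E|\det H_N|^{1+\delta}<\infty .
\end{equation}
\item[(S)] With $(X_\cut)_i=X_i\one_{|X_i|<N^{-\kappa}/\|\Phi\|_\Lip}$, we have
\[
\frac{1}{N\log N}\log\P\left(d_{\rm KS}(\hat\mu_{H_N},\hat\mu_{\Phi(X_\cut)})>N^{-\kappa}\right)\to-\infty .
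\]
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.1]{BBM22}}]\label{thm:convex}
Assumptions {\rm(I)}, {\rm(M)}, {\rm(E)}, {\rm(C)} and {\rm(S)} imply \eqref{eq:main}.
\end{thm}

\subsection{Concentrated inputs.}
In the second setting, concentration is a hypothesis.
\begin{enumerate}
\item[(W)] Assumption (E) holds with ${\rm W}_1$ in place of $d_{\rm BL}$.
\item[(L)] For some $\epsilon_0>0$ and each $\zeta>0$, there is $c_\zeta>0$ such that all Lipschitz $f:\R\to\R$ and all $s>0$ satisfy
\[
\P\big(|\Tr f(H_N)-\E\Tr f(H_N)|>s\big)\leq\exp\left(-\frac{c_\zeta}{N^{\zeta}}\min\left\{\Big(\frac{s}{\|f\|_\Lip}\Big)^2,\Big(\frac{s}{\|f\|_\Lip}\Big)^{1+\epsilon_0}\right\}\right).
\]
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.2]{BBM22}}]\label{thm:conc}
Assumptions {\rm(W)}, {\rm(L)} and \eqref{eq:gap} imply \eqref{eq:main}.
\end{thm}

\subsection{A general lower bound.}
Half of each theorem holds under much weaker hypotheses.

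\begin{prop}\label{prop:lower}
Any random matrices $H_N\in\mathscr S_N$ satisfying {\rm(E)} and \eqref{eq:gap} obey
\[
\liminf_{N\to\infty}\left(\frac1N\log\E|\det H_N|-\int_\R\log|x|\,\mu_N(\rd x)\right)\geq0 .
\]
\end{prop}

\noindent\emph{Comments on the results.} (i) The matching upper bound can fail under these hypotheses alone, as the two examples in \cite[Section 3.11]{BBM22} show.

(ii) The polynomial rates of convergence mentioned in \cite{BBM22} also follow from our proof; see Remark \ref{rem:rate}.

\section{Proofs of the determinant asymptotics}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:convex}.}

\subsubsection{Truncated logarithms and their means.}
We may assume $R\geq1$ and $\kappa\leq1$. Indeed, all hypotheses persist when $\kappa$ is lowered to a value in $(0,1]$, provided $X_\cut$ is left unchanged. Its coordinates then remain independent and bounded by $N^{-\kappa}/\|\Phi\|_\Lip$, which is all we use about them besides (S). Set
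\[
\eta=N^{-\kappa/4},\qquad K=e^{1/\eta},
\]
and take $N$ large throughout, so that in particular $e\eta\leq1$ and $K\geq R$. For $0<a\leq b\leq\infty$, define
\[
\ell_{a,b}(x)=\log\min\{\max\{|x|,a\},b\},\qquad Z_{a,b}=\frac1N\Tr\ell_{a,b}(H_N),\qquad I_N=\int_\R\log|x|\,\mu_N(\rd x).
\]
For $a\geq\eta$ and $b\leq K$, both $\|\ell_{a,b}\|_\Lip$ and $\|\ell_{a,b}\|_\infty$ are at most $1/\eta$.

\begin{lem}\label{lem:mean}
Under {\rm(E)}, the sequence $(I_N)$ is bounded, and
\[
\E Z_{a,b}=I_N+\OO(\eta^\kappa)\qquad\text{for }a\in\{\eta,e\eta\},\ b\in\{R,K\}.
\]
Under {\rm(W)}, this also holds for $b=\infty$.
\end{lem}

\begin{proof}
The density bound gives $\mu_N([-s,s])\leq2\kappa^{-2}s^\kappa$ for $s<\kappa$, and this is trivially true for $s\geq\kappa$. Hence, for any $a\leq1$ and $b\geq R$, Fubini's theorem yields
\[
0\leq\int\ell_{a,b}\,\rd\mu_N-I_N=\int_0^a\mu_N([-s,s])\,\frac{\rd s}{s}\leq2\kappa^{-3}a^\kappa .
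\]
The case $a=1$ shows that $-2\kappa^{-3}\leq I_N\leq\log R$. For $a$ and $b$ as in the statement, (E) or (W) shows that $\E Z_{a,b}$ is within $2N^{-\kappa}/\eta=2\eta^3$ of $\int\ell_{a,b}\,\rd\mu_N$.
\end{proof}

\subsubsection{Upper bound.}

\begin{lem}\label{lem:conc}
Assume {\rm(I)}, {\rm(M)} and {\rm(S)}, and let $a\in\{\eta,e\eta\}$. Then $|Z_{a,K}-\E Z_{a,K}|\leq7\eta$ on an event $\cE$ satisfying $(N\log N)^{-1}\log\P(\cE^c)\to-\infty$.
\end{lem}

\begin{proof}
We may assume that $\Phi$ is not constant. Write $\ell=\ell_{a,K}$, $Z=Z_{a,K}$, and
\[
\ell=\frac{u-v}{a},\qquad u(x)=\max\{|x|,a\},\qquad v=u-a\ell .
\]
Both $u$ and $v$ are convex and $1$-Lipschitz. Indeed, $v$ is even, and its derivative equals $0$ on $(0,a)$, $1-a/x$ on $(a,K)$, and $1$ on $(K,\infty)$.

For $w\in\{u,v\}$ and $A\in\mathscr S_N$, we have Peierls' formula
\[
\Tr w(A)=\max\sum_{i=1}^Nw(\langle e_i,Ae_i\rangle),
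\]
where the maximum is over orthonormal bases $(e_i)$. This holds because $w(\langle e_i,Ae_i\rangle)\leq\langle e_i,w(A)e_i\rangle$ by Jensen's inequality, with equality for eigenvectors. Each sum on the right is convex in $A$, and is $\sqrt{2N}$-Lipschitz by Cauchy--Schwarz. By (M), the function $F_w(x)=N^{-1}\Tr w(\Phi(x))$ therefore has convex sublevel sets and is $\sqrt{2/N}\,\|\Phi\|_\Lip$-Lipschitz. If $m_w$ is a median of $F_w(X_\cut)$, Talagrand's inequality (Theorem \ref{thm:tal}, with $r=N^{-\kappa}/\|\Phi\|_\Lip$ and $t=\eta^2$) gives
\[
\P\big(|F_w(X_\cut)-m_w|>\eta^2\big)\leq4\exp(-N^{1+\kappa}/32).
\]

Let $\cE$ be the event that $|F_w(X_\cut)-m_w|\leq\eta^2$ for both choices of $w$, and that $d_{\rm KS}(\hat\mu_{H_N},\hat\mu_{\Phi(X_\cut)})\leq N^{-\kappa}$. The last display and (S) give the required bound on $\P(\cE^c)$. Since $\int|\ell'|=2\log(K/a)\leq4/\eta$, integration by parts shows that on $\cE$
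\[
\left|Z-\frac{m_u-m_v}{a}\right|\leq\left|\int\ell\,\rd(\hat\mu_{H_N}-\hat\mu_{\Phi(X_\cut)})\right|+\frac{2\eta^2}{a}\leq\frac{4N^{-\kappa}}{\eta}+2\eta\leq3\eta .
\]
Thus $Z$ oscillates by at most $6\eta$ on $\cE$, and by at most $2/\eta$ on the whole space. On $\cE$ we conclude that $|Z-\E Z|\leq6\eta+2\P(\cE^c)/\eta\leq7\eta$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $\Pi=\prod_i(1+|\lambda_i|\one_{|\lambda_i|>K})$, so that $|\det H_N|\leq e^{NZ_{\eta,K}}\Pi$. On the event $\cE$ of Lemma \ref{lem:conc} with $a=\eta$, Lemma \ref{lem:mean} gives $Z_{\eta,K}=I_N+\OO(\eta^\kappa)$. Applying H\"older's inequality on $\cE^c$, we get
\[
\E|\det H_N|\leq e^{N(I_N+\OO(\eta^\kappa))}\,\E\Pi+\big(\E|\det H_N|^{1+\delta}\big)^{\frac1{1+\delta}}\,\P(\cE^c)^{\frac{\delta}{1+\delta}} .
\]
By \eqref{eq:moment}, the second term is eventually below $N^{-N}$. It is then smaller than the first, since $I_N$ is bounded and $\Pi\geq1$. Therefore
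\begin{equation}\label{eq:upper}
\frac1N\log\E|\det H_N|\leq I_N+\OO(\eta^\kappa)+\frac1N\log\E\Pi ,
\end{equation}
and the last term tends to zero by \eqref{eq:large} with $\epsilon=\kappa/4$.
\end{proof}

\subsubsection{Lower bound.}
The lower bound in Theorem \ref{thm:convex} is a special case of Proposition \ref{prop:lower}.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $T=\eta^{-\kappa/2}=N^{\kappa^2/8}$. For any $b\geq1$,
\begin{equation}\label{eq:extrap}
\log|x|\geq\ell_{\eta,b}(x)-T\big(\ell_{e\eta,b}(x)-\ell_{\eta,b}(x)\big)\qquad\text{whenever }|x|\geq e^{-T}.
\end{equation}
Indeed, if $|x|\geq\eta$, then $\log|x|\geq\ell_{\eta,b}(x)$ and the bracket is nonnegative. If $|x|<\eta$, the right side equals $\log\eta-T\leq-T$.

Take $b=R$ and set $Y=Z_{\eta,R}-T(Z_{e\eta,R}-Z_{\eta,R})$. By \eqref{eq:extrap}, $|\det H_N|\geq e^{NY}$ on the event $\cG=\{\min_i|\lambda_i|>e^{-T}\}$, and $\P(\cG)\to1$ by \eqref{eq:gap}. Lemma \ref{lem:mean} gives $\E Y=I_N+\OO(T\eta^\kappa)=I_N+\oo(1)$. Since $\log R-Y\geq0$ and $I_N$ is bounded,
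\[
\E[\log R-Y\mid\cG]\leq\frac{\log R-\E Y}{\P(\cG)}=\log R-I_N+\oo(1).
\]
Jensen's inequality now yields
\[
\frac1N\log\E|\det H_N|\geq\frac1N\log\P(\cG)+\E[Y\mid\cG]\geq I_N-\oo(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:conc}.}
Since (W) implies (E), the lower bound is again Proposition \ref{prop:lower}. For the upper bound, lower $\kappa$ so that $\kappa\leq\min\{1,\epsilon_0\}$. Let $a\in\{\eta,e\eta\}$ and $D_a=N(Z_{a,\infty}-\E Z_{a,\infty})$. If $s\geq\eta N$, then $\eta s\geq\eta^2N\geq1$, so
\[
\min\{(\eta s)^2,(\eta s)^{1+\epsilon_0}\}\geq(\eta s)^{1+\kappa}\geq s\eta(\eta^2N)^\kappa\geq s\eta^3N^\kappa=sN^{\kappa/4}.
\]
As $\ell_{a,\infty}$ is $(1/\eta)$-Lipschitz, (L) with $\zeta=\kappa/8$ gives, for large $N$,
\begin{equation}\label{eq:tail}
\P(|D_a|>s)\leq e^{-2s}\qquad\text{for all }s\geq\eta N .
\end{equation}
Hence $\E e^{D_\eta}=\int_\R e^s\,\P(D_\eta>s)\,\rd s\leq e^{\eta N}+1$. Since $|\det H_N|\leq e^{NZ_{\eta,\infty}}$, Lemma \ref{lem:mean} gives
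\begin{equation}\label{eq:upper2}
\frac1N\log\E|\det H_N|\leq\E Z_{\eta,\infty}+\frac1N\log(e^{\eta N}+1)=I_N+\OO(\eta^\kappa).
\end{equation}
This proves Theorem \ref{thm:conc}.\qed

\begin{rem}[Rates]\label{rem:rate}
Use \eqref{eq:extrap} with $b=K$ in the setting of Theorem \ref{thm:convex}, or with $b=\infty$ in that of Theorem \ref{thm:conc}. By Lemma \ref{lem:mean}, together with Lemma \ref{lem:conc} or \eqref{eq:tail}, both $Z_{\eta,b}$ and $Z_{e\eta,b}$ equal $I_N+\OO(\eta^\kappa)$ with probability tending to one. Thus $N^{-1}\log|\det H_N|\geq I_N-\OO(T\eta^\kappa)$ with probability at least $1/2$, and
\[
\frac1N\log\E|\det H_N|\geq I_N-\OO(N^{-\kappa^2/8}).
\]
With \eqref{eq:upper2}, this is a polynomial rate in Theorem \ref{thm:conc}. With \eqref{eq:upper}, it is a polynomial rate in Theorem \ref{thm:convex} whenever \eqref{eq:large} has one.
\end{rem}

\appendix
\section{Talagrand's inequality}\label{app}

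Nothing in this appendix is new. The theorem is Talagrand's \cite[Theorem 6.6]{Tal96}. The proof is his induction \cite{Tal95} (see also Johnson and Schechtman \cite{JS91}), with the scalar inequality checked as in Maurey \cite{Mau91}.

\begin{thm}\label{thm:tal}
Let $\xi=(\xi_1,\dots,\xi_M)$ have independent coordinates in $[-r,r]$. Let $F:\R^M\to\R$ be $\sigma$-Lipschitz with convex sublevel sets, and let $m$ be a median of $F(\xi)$. Then for all $t>0$,
\[
\P(|F(\xi)-m|\geq t)\leq4\exp\left(-\frac{t^2}{16r^2\sigma^2}\right).
\]
\end{thm}

\begin{proof}
By scaling, take $r=1/2$. Write $d_A$ for the Euclidean distance to a set $A$. It suffices to show that every compact convex $A\subset[-\frac12,\frac12]^M$ with $\P(\xi\in A)>0$ satisfies
\begin{equation}\label{eq:tal}
\E e^{d_A(\xi)^2/4}\leq\frac1{\P(\xi\in A)} .
\end{equation}
Indeed, apply this to the part of the cube where $F\leq c$. Markov's inequality gives
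\[
\P(F(\xi)\leq c)\,\P(F(\xi)\geq c+t)\leq e^{-t^2/(4\sigma^2)},
\]
and we take $c=m$ and $c=m-t$.

We prove \eqref{eq:tal} by induction on $M$, the case $M=0$ being trivial. Write $\xi=(\xi',\xi_M)$. For $|s|\leq1/2$, let $A_s=\{y:(y,s)\in A\}$, and let $B=\bigcup_sA_s$ be the projection of $A$. Set $p=\P(\xi'\in B)$ and $q(s)=\P(\xi'\in A_s)/p\in[0,1]$. If $y\in A_s$ and $(z,s')\in A$, then $(1-\theta)(y,s)+\theta(z,s')\in A$ for $\theta\in[0,1]$. Choosing $y\in A_s$ and $z\in B$ nearest to $x$, we find
\[
d_A(x,s)^2\leq(1-\theta)\,d_{A_s}(x)^2+\theta\,d_B(x)^2+\theta^2 .
\]
For $\theta=1$ the first term is absent and $A_s$ may be empty. H\"older's inequality and the induction hypothesis give
\[
\E e^{d_A(\xi',s)^2/4}\leq p^{-1}q(s)^{\theta-1}e^{\theta^2/4}.
\]
For each $q\in[0,1]$, some $\theta$ satisfies $q^{\theta-1}e^{\theta^2/4}\leq2-q$. If $q\leq e^{-1/2}$, take $\theta=1$ and use $e^{1/4}+e^{-1/2}<2$. If $q=e^{-h}$ with $0\leq h<1/2$, take $\theta=2h$ and use
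\[
e^{h-h^2}+e^{-h}=2e^{-h^2/2}\cosh(h-h^2/2)\leq2e^{-h^2/2}\cosh h\leq2 .
\]
Finally, average over $s=\xi_M$. With $\bar q=\E q(\xi_M)=\P(\xi\in A)/p$, we obtain
\[
\E e^{d_A(\xi)^2/4}\leq\frac{2-\bar q}{p}\leq\frac1{\bar qp}=\frac1{\P(\xi\in A)}.\qedhere
\]
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BBM22}

\bibitem[AB\v{C}13]{ABC13}
A.~Auffinger, G.~Ben Arous, and J.~\v{C}ern\'y.
Random matrices and complexity of spin glasses.
\emph{Comm. Pure Appl. Math.} 66 (2013), 165--201.

\bibitem[BBM22]{BBM22}
G.~Ben Arous, P.~Bourgade, and B.~McKenna.
Exponential growth of random determinants beyond invariance.
\emph{Probab. Math. Phys.} 3 (2022), 731--789. arXiv:2105.05000.

\bibitem[CLS26]{CLS26}
W.-K. Chen, T.-L. Lu, and A.~Sen.
Complexity of the $p$-spin Hamiltonian with a non-rotationally invariant potential.
arXiv:2602.11036, 2026.

\bibitem[CV09]{CV09}
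K.~P. Costello and V.~Vu.
Concentration of random determinants and permanent estimators.
\emph{SIAM J. Discrete Math.} 23 (2009), 1356--1371.

\bibitem[FRZ04]{FRZ04}
S.~Friedland, B.~Rider, and O.~Zeitouni.
Concentration of permanent estimators for certain large matrices.
\emph{Ann. Appl. Probab.} 14 (2004), 1559--1576.

\bibitem[Fyo04]{Fyo04}
Y.~V. Fyodorov.
Complexity of random energy landscapes, glass transition, and absolute value of the spectral determinant of random matrices.
\emph{Phys. Rev. Lett.} 92 (2004), 240601.

\bibitem[GZ00]{GZ00}
A.~Guionnet and O.~Zeitouni.
Concentration of the spectral measure for large matrices.
\emph{Electron. Comm. Probab.} 5 (2000), 119--136.

\bibitem[JS91]{JS91}
W.~B. Johnson and G.~Schechtman.
Remarks on Talagrand's deviation inequality for Rademacher functions.
In \emph{Functional Analysis}, Lecture Notes in Math. 1470, Springer, 1991, 72--77.

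\bibitem[Mau91]{Mau91}
B.~Maurey.
Some deviation inequalities.
\emph{Geom. Funct. Anal.} 1 (1991), 188--197.

\bibitem[Tal95]{Tal95}
M.~Talagrand.
Concentration of measure and isoperimetric inequalities in product spaces.
\emph{Publ. Math. IH\'ES} 81 (1995), 73--205.

\bibitem[Tal96]{Tal96}
M.~Talagrand.
A new look at independence.
\emph{Ann. Probab.} 24 (1996), 1--34.

\end{thebibliography}

\end{document}
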